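\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Cen}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\Zen}[1]{\mathbf{Z}(#1)}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Automorphisms cubing many elements]{On finite groups with an automorphism cubing a positive proportion of elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an automorphism of a finite group $G$ sends a proportion $\rho$ of the elements to their cubes. Bors bounded the index of the solvable radical of $G$ in terms of $\rho$, leaving open whether its derived length is bounded. We prove that the commuting probability of $G$ is at least $\rho^4$. Consequently, the Fitting subgroup has index at most $\rho^{-8}$, and the solvable radical has derived length at most $1+12\log_2(1/\rho)$. This completes the list of exponents $e$ for which an automorphism raising many elements to the $e$th power forces a large commuting probability. For arbitrary $e$, we show that the law $x^{e-1}=1$ holds with probability at least $\rho/2$ modulo a normal subgroup whose derived subgroup has order bounded in terms of $\rho$ alone.
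\end{abstract}

\maketitle

\section{Introduction}

A group on which inversion, squaring or cubing is an automorphism must be abelian. The question of what survives when an automorphism agrees with such a power map on only part of the group goes back to Miller. For a finite group $G$, an automorphism $\alpha$ of $G$ and an integer $e$, put
\[
 T_e(\alpha)=\{x\in G:\alpha(x)=x^e\},\qquad
 \rho_e(\alpha)=\frac{|T_e(\alpha)|}{|G|}.
\]
Large values of $\rho_e(\alpha)$ are well understood. For example:
\begin{enumerate}[nolistsep,label=(\alph*)]
\item If $\rho_{-1}(\alpha)>3/4$, then $G$ is abelian (Miller \cite{Mi}).
\item If $\rho_{3}(\alpha)>3/4$, then $G$ is abelian (MacHale \cite{Ma}).
\item If $\rho_{-1}(\alpha)>4/15$, then $G$ is solvable (Potter \cite{Po}).
\item If $\rho_{3}(\alpha)>4/15$, then $G$ is solvable (Hegarty \cite{He}).
\end{enumerate}
Hegarty also classified the groups with $\rho_3(\alpha)>1/2$, guided by the expectation that cubing many elements should force a group to be close to abelian.

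Bors \cite{Bo} took up the case of an arbitrary positive proportion $\rho$. For $e=-1$ and $e=2$, he bounded both the index and the derived length of the solvable radical $\Rad(G)$ in terms of $\rho$. For $e=3$, he bounded only the index. To our knowledge, it has remained open whether the derived length is bounded in this case. A bound on the index gives no information about solvable groups, so the problem is already present for $p$-groups.

We settle it by comparing $\rho_3(\alpha)$ with the commuting probability $d(G)=k(G)/|G|$, where $k(G)$ is the number of conjugacy classes of $G$.

\begin{theorem}\label{t:cube}
Let $G$ be a finite group, and let $\alpha\in\Aut(G)$. Then $d(G)\ge\rho_3(\alpha)^4$.
\end{theorem}

The known structure theory for the commuting probability now applies.

\begin{corollary}\label{c:structure}
Let $G$ be a finite group with an automorphism $\alpha$ such that $\rho_3(\alpha)\ge\rho>0$.
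\begin{enumerate}[nolistsep,label=(\alph*)]
\item Every solvable subgroup of $G$ has derived length at most $1+12\log_2(1/\rho)$.
\item The Fitting subgroup satisfies $[G:\mathbf F(G)]\le\rho^{-8}$.
\item There is a normal subgroup $H$ of $G$ such that $[G:H]$ and $|H'|$ are bounded in terms of $\rho$.
\end{enumerate}
\end{corollary}

Part (a) supplies the missing bound on the derived length. Part (b) strengthens Bors' theorem by replacing the solvable radical with the Fitting subgroup, with a polynomial bound.

Our next theorem treats other exponents. Its bounds do not depend on $e$.

\begin{theorem}\label{t:exponents}
Let $G$ be a finite group, let $\alpha\in\Aut(G)$, let $e$ be an integer, and put $\rho=\rho_e(\alpha)$.
\begin{enumerate}[nolistsep,label=(\alph*)]
\item If $\gcd(e-1,\exp G)=1$, then $d(G)\ge\rho^2$.
\item If $\gcd(e-1,\exp G)\le2$, then $d(G)\ge 1/K!$, where $K=\lceil2\rho^{-4}\rceil$.
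\end{enumerate}
For fixed $e$, the commuting probability is bounded below by a positive function of $\rho_e(\alpha)$, over all pairs $(G,\alpha)$, if and only if $e\in\{-1,0,2,3\}$.
\end{theorem}

The obstruction for the remaining exponents is the identity automorphism of a group satisfying $x^{e-1}=1$. We show that this is essentially the only one. It is classical that if $x\mapsto x^e$ is an automorphism, then every $(e-1)$st power is central (see \cite{Tr}). The following is a density version of that fact.

\begin{theorem}\label{t:reduction}
For every $\delta>0$ there is a number $f(\delta)$ with the following property. Let $G$ be a finite group, let $\alpha\in\Aut(G)$, and let $e$ be an integer. Then $G$ has a normal subgroup $N$ with $|N'|\le f(\delta)$ such that $x^{e-1}\in N$ for all but at most $\delta|G|$ elements $x\in T_e(\alpha)$.
\end{theorem}

\begin{corollary}\label{c:reduction}
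For a fixed integer $e$, the following are equivalent.
\begin{enumerate}[nolistsep,label=(\alph*)]
\item For each $\rho>0$, the index and derived length of $\Rad(G)$ are bounded over all finite groups $G$ having an automorphism $\alpha$ with $\rho_e(\alpha)\ge\rho$.
\item For each $\rho>0$, they are bounded over all finite groups $G$ in which $x^{e-1}=1$ has at least $\rho|G|$ solutions.
\end{enumerate}
\end{corollary}

Finally, L\'evai and Pyber \cite{LP} showed that a profinite group in which the involutions have positive measure has an open abelian subgroup. Their theorem is the case $\alpha=\mathrm{id}$ of our last result.

\begin{theorem}\label{t:profinite}
Let $\alpha$ be a continuous automorphism of a profinite group $G$. If $T_3(\alpha)$ has positive Haar measure, then $G$ has an open abelian subgroup, and $T_3(\alpha)$ contains a coset of an open subgroup.
\end{theorem}

Two remarks describe the limits of these results.

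\begin{remark}
Theorem \ref{t:exponents}(a) is best possible, already for cubing in groups of odd order. Let $m>1$ be odd, let $p\equiv1\pmod m$ be prime, and let $G$ be the Frobenius group $C_p\rtimes C_m$. The automorphism that cubes the kernel and fixes a complement pointwise has $\rho_3(\alpha)\ge1/m$, while
\[
 d(G)=\frac1p+\frac{p-1}{pm^2}\longrightarrow\frac1{m^2}
 \qquad(p\to\infty).
\]
Thus the least exponent that can replace $4$ in Theorem \ref{t:cube} lies between $2$ and $4$. We have not determined it.
\end{remark}

\begin{remark}
The conditions in Corollary \ref{c:reduction} hold for $e\in\{-1,0,2,3\}$. They fail if $e-1$ is divisible by $4$, by $9$ or by a prime $p\ge5$, since there are finite groups of each of these exponents with arbitrarily large derived length (see \cite{Ra}). This leaves $e\in\{-5,-2,4,7\}$. The corollary reduces these cases to the equations $x^3=1$ and $x^6=1$, which we do not treat here.
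\end{remark}

Section \ref{s:prelim} contains the quoted results and three short lemmas. Theorems \ref{t:cube} and \ref{t:exponents} and Corollary \ref{c:structure} are proved in Section \ref{s:bounds}. Section \ref{s:reduction} proves Theorem \ref{t:reduction} and Corollary \ref{c:reduction}, and Section \ref{s:profinite} deals with profinite groups. The classification of finite simple groups enters only in Corollary \ref{c:structure}(b), through a theorem of Guralnick and Robinson.

\medskip\noindent\textbf{Notation.}
Groups are finite, except in Theorem \ref{t:profinite} and Section \ref{s:profinite}. We write $x^g=g^{-1}xg$, and $x^H$ is the set of conjugates of $x$ under a subgroup $H$. The centralizer, center, derived subgroup and exponent are denoted by $\Cen{G}{x}$, $\Zen{G}$, $G'$ and $\exp G$. Once $\alpha$ is fixed, we put
\[
 c(g)=g^{-1}\alpha(g),\qquad \kappa(g)=|c(g)^G|.
\]
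In particular, $c(x)=x^{e-1}$ for $x\in T_e(\alpha)$.

\section{Preliminaries}\label{s:prelim}

We use the formula $d(G)=|G|^{-2}\sum_{a\in G}|\Cen{G}{a}|$ together with the following known facts.

\begin{lemma}\label{l:known}
Let $G$ be a finite group.
\begin{enumerate}[nolistsep,label=(\alph*)]
\item If $H\le G$, then $d(G)\le d(H)$. If $N\trianglelefteq G$, then $d(G)\le d(N)d(G/N)$.
\item If $G$ is nonabelian, then $d(G)\le5/8$.
\item We have $d(G)\le[G:\mathbf F(G)]^{-1/2}$.
\item If $d(G)\ge\varepsilon>0$, then $G$ has a normal subgroup $H$ with $[G:H]$ and $|H'|$ bounded in terms of $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
These are due, respectively, to Gallagher \cite{Ga}, Gustafson \cite{Gu}, Guralnick and Robinson \cite{GR}, and P.~M.~Neumann \cite{Ne}.
\end{proof}

The next inequality is the finite form of the averaging argument behind Khintchine's recurrence theorem.

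\begin{lemma}\label{l:orbit}
Let $G$ act on a finite nonempty set $\Omega$, and let $S\subseteq\Omega$. Then
\[
 \frac1{|G|}\sum_{a\in G}\frac{|\{\omega\in S:a\omega\in S\}|}{|\Omega|}
 \ge\Big(\frac{|S|}{|\Omega|}\Big)^2.
\]
\end{lemma}

\begin{proof}
If $\omega$ and $\omega'$ lie in the same orbit $O$, then exactly $|G|/|O|$ elements send $\omega$ to $\omega'$. So the left-hand side is $|\Omega|^{-1}\sum_O|S\cap O|^2/|O|$. By the Cauchy--Schwarz inequality, $\sum_O|S\cap O|^2/|O|\ge|S|^2/|\Omega|$.
\end{proof}

For the rest of this section, fix $\alpha\in\Aut(G)$ and an integer $e$. Write $T=T_e(\alpha)$ and $\rho=\rho_e(\alpha)$.

\begin{lemma}\label{l:c}
Let $g,h\in G$.
\begin{enumerate}[nolistsep,label=(\alph*)]
\item We have $c(gh)=h^{-1}c(g)\alpha(h)=c(g)^hc(h)$.
\item We have $\kappa(gh)\le\kappa(g)\kappa(h)$ and $\kappa(g^{-1})=\kappa(g)$.
\item If $y$ and $gyg^{-1}$ both lie in $T$, then $c(g)$ commutes with $\alpha(y)$. Hence there are at most $|G|/\kappa(g)$ such elements $y$.
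\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. It gives $c(gh)^G\subseteq c(g)^Gc(h)^G$. Taking $h=g^{-1}$, it also shows that $c(g^{-1})$ is conjugate to $c(g)^{-1}$. This proves (b).

For (c), compute $\alpha(gyg^{-1})$ in two ways:
\[
 \alpha(g)\,y^e\,\alpha(g)^{-1}=\alpha(gyg^{-1})=g\,y^e\,g^{-1}.
\]
Thus $g^{-1}\alpha(g)$ commutes with $y^e=\alpha(y)$. It follows that $y$ lies in $\alpha^{-1}(\Cen{G}{c(g)})$, which has order $|G|/\kappa(g)$.
\end{proof}

For $a\in G$, define
\[
 T(a)=\{x\in T:ax\in T\},\qquad \varphi(a)=\frac{|T(a)|}{|G|}.
\]
We shall need many elements $a$ for which $\varphi(a)$ is large and, at the same time, $\kappa(a)$ is small. We find them by letting $G$ act by translation and conjugation simultaneously.

\begin{lemma}\label{l:joint}
We have
\[
 \frac1{|G|}\sum_{a\in G}\frac1{\kappa(a)}\ge\rho^2
 \qquad\text{and}\qquad
 \frac1{|G|}\sum_{a\in G}\frac{\varphi(a)}{\kappa(a)}\ge\rho^4.
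\]
\end{lemma}

\begin{proof}
Put $\psi(a)=|\{y\in T:aya^{-1}\in T\}|/|G|$. By Lemma \ref{l:c}(c), $\psi(a)\le1/\kappa(a)$.

Lemma \ref{l:orbit}, applied to the conjugation action with $S=T$, shows that the average of $\psi$ is at least $\rho^2$. This gives the first inequality.

For the second, let $G$ act on $\Omega=G\times G$ by
\[
 a\cdot(x,y)=(ax,\;aya^{-1}),
\]
and take $S=T\times T$, which has density $\rho^2$. The number of $\omega\in S$ with $a\omega\in S$ is $\varphi(a)\psi(a)|\Omega|$. By Lemma \ref{l:orbit}, the average of $\varphi\psi$ is at least $\rho^4$.
\end{proof}

\section{Lower bounds for the commuting probability}\label{s:bounds}

Each lower bound that uses Lemma \ref{l:joint} comes from showing that $xax^{-1}$ takes few values as $x$ runs over $T(a)$. We start with cubes.

\begin{proof}[Proof of Theorem \ref{t:cube}]
Let $T=T_3(\alpha)$, let $a\in G$, and let $x\in T(a)$. Then
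\[
 \alpha(a)x^3=\alpha(ax)=(ax)^3.
\]
Multiplying by $a^{-1}$ on the left and by $x^{-1}$ on the right gives $c(a)x^2=xaxa$. Multiplying this by $x^{-1}$ on both sides gives
\begin{equation}\label{eq:cube}
 c(a)^x=a\cdot xax^{-1}.
\end{equation}
Hence $xax^{-1}$ belongs to the set $a^{-1}c(a)^G$, which has $\kappa(a)$ elements. The value of $xax^{-1}$ determines the coset $x\Cen{G}{a}$, so
\[
 |T(a)|\le\kappa(a)\,|\Cen{G}{a}|.
\]
By Lemma \ref{l:joint},
\[
 d(G)=\frac1{|G|}\sum_{a\in G}\frac{|\Cen{G}{a}|}{|G|}
 \ge\frac1{|G|}\sum_{a\in G}\frac{\varphi(a)}{\kappa(a)}
 \ge\rho_3(\alpha)^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:structure}]
Let $H\le G$ be solvable of derived length $\ell$. The sections $H^{(2i)}/H^{(2i+2)}$ with $0\le i<\lfloor\ell/2\rfloor$ are nonabelian. Theorem \ref{t:cube} and Lemma \ref{l:known}(a),(b) therefore give
\[
 \rho^4\le d(G)\le d(H)\le(5/8)^{\lfloor\ell/2\rfloor}.
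\]
Since $(8/5)^3>4$, we have $\log_2(8/5)>2/3$, and so $\lfloor\ell/2\rfloor\le6\log_2(1/\rho)$. This proves (a). Parts (b) and (c) follow from $d(G)\ge\rho^4$ by Lemma \ref{l:known}(c),(d).
\end{proof}

We now allow the exponent to vary.

\begin{proof}[Proof of Theorem \ref{t:exponents}]
Write $T=T_e(\alpha)$ and $m=e-1$.

(a) Let $C$ be the subgroup of fixed points of $\alpha$. The nonempty fibers of the map $c$ are the right cosets of $C$. On $T$, this map agrees with $x\mapsto x^m$, which is a permutation of $G$. Therefore
\begin{equation}\label{eq:first}
 |T|\le[G:C].
\end{equation}
Now fix $y\in T$. The number of $g\in G$ with $gyg^{-1}\in T$ is $|T\cap y^G|\,|\Cen{G}{y}|$. By Lemma \ref{l:c}(c), each such $g$ has $c(g)\in\Cen{G}{\alpha(y)}$, so there are at most $|C|\,|\Cen{G}{y}|$ of them. Thus every conjugacy class meets $T$ in at most $|C|$ elements, and
\begin{equation}\label{eq:second}
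 |T|\le k(G)\,|C|.
\end{equation}
Multiplying \eqref{eq:first} and \eqref{eq:second} gives $|T|^2\le k(G)|G|$, as required.

(b) Choose a positive integer $j$ with $jm\equiv2\pmod{\exp G}$. Let $a\in G$ and $x\in T(a)$, and put $w=c(a)^x$ and $z=x^m$. By Lemma \ref{l:c}(a), we have $(ax)^m=c(ax)=wz$. Hence
\[
 a\cdot xax^{-1}=(ax)^2x^{-2}=(wz)^jz^{-j}
 =w\,(zwz^{-1})\cdots(z^{j-1}wz^{-(j-1)}).
\]
Each factor on the right is the conjugate of $c(a)$ by a power of $x$ whose exponent does not depend on $x$. So, for fixed $a$, the element $xax^{-1}$ is determined by the permutation that $x$ induces on $c(a)^G$. It follows that
\[
 |T(a)|\le\kappa(a)!\,|\Cen{G}{a}|.
\]
In the second average of Lemma \ref{l:joint}, the elements with $\kappa(a)>K$ contribute at most $1/K$. As $\rho^4\ge2/K$, the other elements contribute at least $1/K$. Therefore
\[
 d(G)\ge\frac1{|G|}\sum_{\kappa(a)\le K}\frac{\varphi(a)}{\kappa(a)!}
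 \ge\frac1{(K-1)!}\cdot\frac1{|G|}\sum_{\kappa(a)\le K}\frac{\varphi(a)}{\kappa(a)}
 \ge\frac1{K!}.
\]

It remains to prove the last assertion. If $e\in\{-1,0,2,3\}$, then (b) applies to every $G$. Otherwise, $m$ is divisible by $4$ or by an odd prime $p$. Accordingly, let $P$ be the dihedral group of order $8$ or the nonabelian group of order $p^3$ and exponent $p$. For every $n$, the identity automorphism of the direct power $P^n$ has $\rho_e=1$, while $d(P^n)\le(5/8)^n$.
\end{proof}

\section{Reduction to the identity automorphism}\label{s:reduction}

Lemma \ref{l:joint} provides many elements at which $\kappa$ is small, but it does not place them in $T$. For that we use a known recurrence property of dense subsets of groups (see Bergelson and Tao \cite{BT}). We recall its deduction from the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS}. That lemma states that for every $\delta>0$ there is $\eta=\eta(\delta)>0$ such that a tripartite graph with parts of size $n$ and at least $\delta n^2$ edge-disjoint triangles has at least $\eta n^3$ triangles.

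\begin{lemma}\label{l:corner}
If $S\subseteq G$ and $|S|\ge\delta|G|$, then at least $\eta(\delta)|G|^2$ pairs $(x,y)\in S\times S$ satisfy $xyx^{-1}\in S$.
\end{lemma}

\begin{proof}
Take three copies of $G$, with typical vertices $u$, $v$ and $w$. Join $u$ to $v$ if $uv^{-1}\in S$, join $v$ to $w$ if $vwv^{-1}\in S$, and join $u$ to $w$ if $uwu^{-1}\in S$.

The $|S||G|$ triples with $u=vw$ and $uv^{-1}\in S$ are triangles. They are edge-disjoint, since any two vertices of such a triple determine the third. So the graph has at least $\eta(\delta)|G|^3$ triangles. The map $(u,v,w)\mapsto(uv^{-1},vwv^{-1})$ sends triangles to pairs of the required kind, and its fibers have size at most $|G|$.
\end{proof}

Next we turn a bound for $\kappa$ on a subgroup into a bound for a derived subgroup. The device of choosing a conjugacy class of maximal size is standard in the theory of groups with bounded classes. Our use of it is modeled on Dierings and Shumyatsky \cite{DS}.

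\begin{lemma}\label{l:bfc}
Let $M\le G$, and suppose that $\kappa(g)\le K$ for all $g\in M$. Let $N$ be the normal closure in $G$ of $\{c(g):g\in M\}$. Then $|N'|$ is bounded in terms of $K$.
\end{lemma}

\begin{proof}
Throughout, ``bounded'' means bounded in terms of $K$. Let $I$ be the set of all $G$-conjugates of the elements $c(g)^{\pm1}$ with $g\in M$, so that $N=\gen{I}$. A subgroup generated by $s$ elements of $I$ has center of index at most $K^s$. By Schur's theorem, we obtain the following:
\begin{itemize}
\item[$(*)$] If $W$ is generated by boundedly many elements of $I$, then $|W'|$ is bounded.
\end{itemize}
Choose $g_0\in M$ so that $n=|c(g_0)^N|$ is as large as possible. Put $z=c(g_0)$, $Y=\gen{z^G}$ and $D=[Y,N]$. Then $n\le K$, and $D$ is normal in $G$.

\medskip
\textbf{Claim 1:} \emph{The order of $D$ is bounded.}

The normal subgroup $\Cen{N}{Y}$ has index at most $K^K$ in $N$. So $N=\Cen{N}{Y}W$ for some subgroup $W$ generated by $z^G$ and boundedly many further elements of $I$. If $y\in Y$, $h\in\Cen{N}{Y}$ and $w\in W$, then $[y,hw]=[y,w]\in W'$. Hence $D\le W'$, and $(*)$ applies.

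\medskip
Let $Z/D=\Zen{N/D}$. Then $Z$ is normal in $G$ and contains $Y$.

\medskip
\textbf{Claim 2:} \emph{There is a subgroup $V$ of bounded index in $M$ with $c(u)\in Z$ for all $u\in V$.}

Since $I$ generates $N$, we can write $z^N=\{z^{b_1},\dots,z^{b_n}\}$, where each $b_i$ is a product of fewer than $n$ elements of $I$. Thus $U=\bigcap_i\Cen{G}{b_i}$ has bounded index in $G$. Put $V=M\cap U\cap\alpha^{-1}(U)$.

Let $u\in V$. Both $u$ and $\alpha(u)$ commute with every $b_i$. By Lemma \ref{l:c}(a),
\[
 c(g_0u)^{b_i}=\big(u^{-1}z\,\alpha(u)\big)^{b_i}=u^{-1}z^{b_i}\alpha(u)
 \qquad(1\le i\le n).
\]
These $n$ elements are distinct. By the choice of $g_0$, they are all the $N$-conjugates of $c(g_0u)$. They are congruent to one another modulo $D$, so $c(g_0u)\in Z$. Finally, $c(g_0u)=z^uc(u)$ and $z^u\in Y\le Z$, so $c(u)\in Z$. This proves the claim.

\medskip
Let $t_1,\dots,t_s$ represent the right cosets of $V$ in $M$. Let $W_1$ be generated by the $G$-conjugates of $c(t_1),\dots,c(t_s)$, of which there are at most $sK$. For $u\in V$ we have $c(ut_i)=c(u)^{t_i}c(t_i)\in ZW_1$. Since $ZW_1$ is normal in $G$, this shows that $N=ZW_1$. Hence $N'\le W_1'D$, which has bounded order by $(*)$ and Claim 1.
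\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reduction}]
Write $T=T_e(\alpha)$. If $|T|\le\delta|G|$, take $N=1$. So assume that $|T|>\delta|G|$. Let $r$ be the least integer with $r\ge2\delta^{-2}$ and $r\ge\eta(\delta)^{-1}$, and put
\[
 X=\{g\in G:\kappa(g)\le r\}.
\]

We first show that $S=T\setminus X$ has fewer than $\delta|G|$ elements. For each $x\in S$, Lemma \ref{l:c}(c) shows that fewer than $|G|/r$ elements $y\in S$ satisfy $xyx^{-1}\in S$. The total number of such pairs $(x,y)$ is therefore less than $\eta(\delta)|G|^2$. By Lemma \ref{l:corner}, $|S|<\delta|G|$.

Next, Lemma \ref{l:joint} gives $\delta^2\le|X|/|G|+1/r$, so $|X|\ge|G|/r$. The set $X$ contains $1$ and is closed under inversion. As in \cite[Lemma 2.1]{Eb}, it follows that every element of $M=\gen{X}$ is a product of at most $3r$ elements of $X$. Indeed, otherwise there are elements $g_0,\dots,g_r$ of $M$ such that $g_i$ has word length $3i$ with respect to $X$. The $r+1$ sets $g_iX$ are then pairwise disjoint, which is impossible.

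By Lemma \ref{l:c}(b), $\kappa(g)\le r^{3r}$ for all $g\in M$. The normal subgroup $N$ of Lemma \ref{l:bfc} thus has $|N'|$ bounded in terms of $\delta$. It contains $c(x)=x^{e-1}$ for every $x\in T\setminus S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:reduction}]
Taking $\alpha=\mathrm{id}$ shows that (a) implies (b).

Assume (b), and suppose that $\rho_e(\alpha)\ge\rho$. Let $N$ be given by Theorem \ref{t:reduction} with $\delta=\rho/2$. Then a proportion at least $\rho/2$ of the elements of $G/N$ satisfy $x^{e-1}=1$. So $R/N=\Rad(G/N)$ has bounded index and bounded derived length.

The normal subgroup $C=\Cen{G}{N'}$ has index at most $|N'|!$. The group $N\cap C$ is metabelian, because its derived subgroup lies in $N'\cap C=\Zen{N'}$. Hence $R\cap C$ is a solvable normal subgroup of $G$ of bounded index and bounded derived length. The same then holds for $\Rad(G)$, which contains $R\cap C$ with bounded index.
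\end{proof}

\section{Profinite groups}\label{s:profinite}

The proof of Theorem \ref{t:cube} carries over to Haar measure. We combine it with the theorem of L\'evai and Pyber \cite{LP} that a profinite group whose commuting pairs have positive measure has an open abelian subgroup.

\begin{proof}[Proof of Theorem \ref{t:profinite}]
Let $\mu$ be the normalized Haar measure, which is preserved by $\alpha$. The set $T=T_3(\alpha)$ is closed. For $a\in G$, put
\[
 \varphi(a)=\mu\{x\in T:ax\in T\},\qquad
 \psi(a)=\mu\{y\in T:aya^{-1}\in T\}.
\]
The action $a\cdot(x,y)=(ax,aya^{-1})$ preserves the measure on $G\times G$. Averaging over $a$ gives the orthogonal projection $\Pi$ of $L^2(G\times G)$ onto the invariant functions, and these include the constants. If $F$ is the indicator function of $T\times T$, then
\[
 \int_G\varphi(a)\psi(a)\,d\mu(a)=\langle\Pi F,F\rangle=\|\Pi F\|^2
 \ge\langle F,1\rangle^2=\mu(T)^4.
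\]

We claim that $\varphi(a)\psi(a)\le\mu(\Cen{G}{a})$ for every $a$. The computation in Lemma \ref{l:c}(c) gives $\psi(a)\le\mu(\Cen{G}{c(a)})$. If $\kappa(a)$ is infinite, then $\psi(a)=0$. If $\kappa(a)$ is finite, then $\psi(a)\le1/\kappa(a)$, while \eqref{eq:cube} gives $\varphi(a)\le\kappa(a)\mu(\Cen{G}{a})$. The claim follows.

Thus the commuting pairs have measure at least $\mu(T)^4>0$. So $G$ has an open abelian subgroup, and hence an open normal abelian subgroup $A$.

Choose $x\in T$ such that $T\cap Ax$ has positive measure. Then
\[
 B=\{a\in A:ax\in T\}
  =\{a\in A:\alpha(a)=a\cdot xax^{-1}\cdot x^2ax^{-2}\}.
\]
This is the set on which two continuous homomorphisms $A\to G$ agree, so it is a closed subgroup. It has positive measure and is therefore open. Since $Bx\subseteq T$, the proof is complete.
\end{proof}

\end{document}
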